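# A Dichotomy for Two-Dimensional Range Updates and Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Grid Range problems of Lau and Ritossa, $n$ operations update or aggregate axis-parallel ranges of a large grid. Combining sum or maximum queries with addition, assignment, minimum and maximum updates gives thirty problems. Each takes near-linear time in one dimension and near-quadratic time in two. Lau and Ritossa asked which ones are truly subquadratic in two dimensions.

We answer this question for offline instances. Ten of the problems were known to need almost quadratic time under the Orthogonal Vectors Conjecture. We show that **all of the other twenty are truly subquadratic**. Seven of them had remained unclassified, and two new algorithms cover all seven.

First, we support additions, assignments and maximum updates with maximum queries in $O(n^{2-\epsilon})$ expected time. Only the ranges need to be known in advance. This settles the offline form of the first open problem of Lau and Ritossa. Second, we support minimum updates, maximum updates and assignments with sum queries in $\tilde O(n^{2-1/150})$ time, deterministically.

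## 1 Introduction

A range query summarises the values inside an axis-parallel box, and a range update changes all of them at once. On a line, segment trees handle rich combinations of the two in polylogarithmic time. In the plane, the cost depends sharply on which operations are combined. We study the following family, introduced by Lau and Ritossa [8].

**Definition 1.1.** Let $q\in\{+,\max\}$, and let $U$ be a nonempty subset of $\{+,\min,\mathrm{set},\max\}$. In 2D Grid Range $(q,U)$, every point of $[s]^2$ holds an integer, initially $0$. There are $n$ operations, each specifying a rectangle.

- An *update* also specifies a member of $U$ and a constant $c$. It replaces every value $v$ in the rectangle by $v+c$, $\min(v,c)$, $c$ or $\max(v,c)$, respectively.
- A *query* returns the sum or the maximum of the values in the rectangle, according to $q$.

There are thirty such problems. Running time is measured in terms of $n$.

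### 1.1 Motivation

Each problem can be solved in $\tilde O(n^2)$ time by keeping a one-dimensional structure for every compressed column. The central question of [8] is which problems admit a *truly subquadratic* algorithm, running in $O(n^{2-\epsilon})$ time for some $\epsilon>0$.

Call $(q,U)$ **obstructed** if either

- $q=\max$, and $U$ contains both $+$ and $\min$; or
- $q=+$, and $U$ contains $+$ together with at least one of $\min$ and $\max$.

The ten obstructed problems can simulate Orthogonal Vectors (OV) [8]. It was not known whether any of the other problems also needs quadratic time.

### 1.2 Prior work

Overmars and Yap [10] and Chan [2] gave $\tilde O(n^{3/2})$ time algorithms for the dynamic measure and depth of rectangles whose coordinates are known beforehand. Lau and Ritossa [8] gave online algorithms for $(\max,\{+\})$, $(\max,\{\min,\mathrm{set},\max\})$ and $(+,\{+,\mathrm{set}\})$, all truly subquadratic. They singled out $(\max,\{+,\mathrm{set}\})$ and $(+,\{\max\})$ as open, even offline.

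Recently, di Gravina and Di Gregorio [5] solved $(+,\{\max\})$ and $(+,\{\min\})$ in $\tilde O(n^{7/4})$ time, and obtained the same bound offline for $(+,\{+,\mathrm{set}\})$. Their algorithms for sum queries do not mix different members of $\{\min,\mathrm{set},\max\}$, and they list $(\max,\{+,\mathrm{set}\})$ as still open.

The hardness assumptions have also changed. Alman and Vassilevska Williams [1] refuted the APSP and 3SUM Conjectures, and Fischer [6] refuted the Hyperclique Hypothesis. The OV Conjecture remains open; see the account in [3].

### 1.3 Our contribution

We show that the known obstruction is the only one.

**Theorem 1.2.** If $(q,U)$ is not obstructed, then Offline 2D Grid Range $(q,U)$ can be solved in truly subquadratic time. If $(q,U)$ is obstructed, then it cannot, unless the OV Conjecture is false.

The new ingredients are two unconditional upper bounds.

**Theorem 1.3.** For some $\epsilon>0$, 2D Grid Range $(\max,\{+,\mathrm{set},\max\})$ can be solved in $O(n^{2-\epsilon})$ expected time if the ranges are given in advance. The types and constants of the operations may arrive online.

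**Theorem 1.4.** Offline 2D Grid Range $(+,\{\min,\mathrm{set},\max\})$ can be solved deterministically in $\tilde O(n^{2-1/150})$ time.

| $q$ | $U$ | Problems | Offline bound |
|---|---|---|---|
| $\max$ | $\{+\}$, or a subset of $\{\min,\mathrm{set},\max\}$ | 8 | $\tilde O(n^{7/4})$ [8] |
| $\max$ | $\{+,\mathrm{set}\}$, $\{+,\max\}$, $\{+,\mathrm{set},\max\}$ | 3 | $O(n^{2-\epsilon})$, **Theorem 1.3** |
| $\max$ | obstructed | 4 | $n^{2-o(1)}$ under OV [8] |
| $+$ | $\{\min\}$, $\{\max\}$, or a subset of $\{+,\mathrm{set}\}$ | 5 | $\tilde O(n^{7/4})$ [5, 8] |
| $+$ | two or three of $\min,\mathrm{set},\max$ | 4 | $\tilde O(n^{2-1/150})$, **Theorem 1.4** |
| $+$ | obstructed | 6 | $n^{2-o(1)}$ under OV [8] |

*Table 1. The classification. The previous bound in both highlighted rows was $\tilde O(n^2)$.*

*Proof of Theorem 1.2.* Table 1 lists all thirty problems. For the lower bounds, [8] proves that an $O(n^{2-\epsilon})$ time offline algorithm for $(\max,\{+,\min\})$ or $(+,\{+,\max\})$ refutes the OV Conjecture. Negating all constants gives the same for $(+,\{+,\min\})$. Every obstructed problem contains one of these three. ∎

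**Techniques.** Section 3 reduces both theorems to instances whose operations are strips. It uses the trellis idea of [10] and the compression of whole updates from [8, 5].

For Theorem 1.3 we process operations in batches, as in [8]. Rebuilding between batches is a max-plus product with an extra weight that depends on all three indices. We test each such weight against many outputs at once, using a data structure for the entries of a three-way matrix product (Sections 4 and 5). That structure combines the method of [1] with the exchange of digits behind Fischer's swap identity [6].

Theorem 1.4 is combinatorial. We decompose the solid under the graph of the grid's values into sublinearly many products of planar sets, plus a sparse remainder (Section 6). Each part is then followed through later updates by one-dimensional structures.

The savings are small, and we have not optimised them. Neither algorithm is fully online.

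## 2 Preliminaries

**Model of computation.** We use a Word RAM with $\Theta(\log n)$-bit words. Coordinates and constants are bounded by a known polynomial in $n$, so all numbers below fit in $O(1)$ words. The notation $\tilde O$ hides factors polylogarithmic in $n$. Our randomised algorithms never err.

**Notation.** We write $[k]=\{1,\dots,k\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. The *endpoints* of an integer interval $[l,r]$ are $l-\frac12$ and $r+\frac12$. An interval *cuts* an interval $X$ if it meets $X$ without containing it. A *clamp* is a composition of $\min$ and $\max$ updates. Every clamp has the form $v\mapsto\min(h,\max(l,v))$ with $l\le h$, and an assignment is a clamp.

**Ancillary problems and variants.** An *Offline* instance is given in full at the start. In a *Known-Range* instance, only the ranges are given at the start. The rest of each operation is revealed after the previous one has been completed.

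We call an instance *Trellised* if every operation, including every query, is a *row operation* on $I\times[s]$ or a *column operation* on $[s]\times J$.

**Segment trees and histograms.** We use lazy segment trees freely [8]. We also need a weighted form of Ji's technique [7], close to the histograms of [5]. In the following arrays, each entry has an integer weight $w_i$ and an integer value $v_i$.

**Lemma 2.1.**

(a) On an array of $R$ entries, any $M$ range clamps, reads or resets of single entries, and range queries for $\sum w_iv_i$ take $\tilde O(R+M)$ time.

(b) Let two arrays have $R_1$ and $R_2$ entries and receive $M_1$ and $M_2$ range clamps. Let the second be divided into $b$ contiguous groups. For sets $\mathcal I,\mathcal J$ of entries of the two arrays, put
$$\Phi(\mathcal I,\mathcal J)=\sum_{i\in\mathcal I}\sum_{j\in\mathcal J}w_iw'_j\min(v_i,v'_j).$$
With $\tilde O((R_1+M_1)b+R_2+M_2)$ total maintenance time, each of the following can be read in amortised $\tilde O(1)$ time: $\Phi(\text{all},\text{consecutive groups})$, $\Phi(\text{all},\text{one entry})$ and $\Phi(\text{one entry},\text{all})$.

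*Proof.* (a) Build a balanced tree over the array. Each node holds a clamp pending for its children, and a *histogram*. The histogram is a search tree whose keys include all values below the node, ignoring clamps pending at proper ancestors. It stores the total weight of each key, with prefix sums of weight and of weight times key.

Applying a clamp $[l,h]$ to a node deletes the keys outside $[l,h]$ and moves their weights to $l$ or $h$. This creates at most two keys. A range clamp first pushes pending clamps down two paths, and is then applied to $O(\log R)$ canonical nodes. Each resulting move of nonzero weight is repeated in their ancestors. These already hold the old key, and receive $l$ and $h$ as keys.

A reset pushes down one path and edits the histograms on it. A range query pushes down two paths and reads the canonical nodes. A single value is read by composing the clamps on its path, which changes nothing.

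Initially there are $\tilde O(R)$ keys. Each operation creates $\tilde O(1)$ keys, and each deleted key causes $\tilde O(1)$ changes. Hence there are $\tilde O(R+M)$ histogram changes in all.

(b) Given a histogram and any $v$, prefix sums yield $\sum_i w_i\min(v_i,v)$ in $\tilde O(1)$ time. This handles the queries about one entry.

Shape the second tree so that the groups are the leaves of a top subtree with $O(b)$ nodes. At each top node, store $\Phi$ of the first array and that node's histogram. A change to the histogram of a top node costs $\tilde O(1)$ time. A change to the root histogram of the first array costs $\tilde O(b)$ time. The count from (a) finishes the proof. ∎

**Hardness conjecture.** The OV Conjecture concerns two sets of $m$ vectors in $\{0,1\}^z$. It states that no randomised algorithm decides whether they contain an orthogonal pair in $m^{2-\epsilon}\,\mathrm{poly}(z)$ time, for any $\epsilon>0$.

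## 3 Reducing to Trellised instances

Let $H=\lceil n^{1/3}\rceil$. On each axis, sort the $2n$ endpoints of the ranges and divide the axis at every $H$th one. This gives $O(n/H)$ *slabs* per axis, each cut by fewer than $H$ operations. A product of two slabs is a *cell*. The cells sharing a slab of the first axis form a *stack*.

An operation is *whole* for a cell if it contains the cell. It is *partial* if it meets the cell without containing it. A cell has at most $2H$ partial operations, and an operation is partial for $O(n/H)$ cells. In each stack, the cells for which an operation is whole are consecutive.

A cell is a *corner cell* if some operation cuts both of its slabs. There are at most $4n$ corner cells. In every other cell, all partial operations are strips.

Both reductions below give each cell a *local instance* of $O(H)$ operations. It consists of the cell's partial operations and some operations on the entire cell. We solve corner cells by the online $\tilde O(H^2)$ time algorithm of [8], for a total of $\tilde O(n^{5/3})$. The other $O(n^2/H^2)$ local instances are Trellised. If each takes $\tilde O(H^{2-\delta})$ time, they take $\tilde O(n^{2-\delta/3})$ time together.

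**Lemma 3.1.** Let $0<\delta\le1$. Suppose Known-Range Trellised $(\max,\{+,\max\})$ with $m$ operations takes $\tilde O(m^{2-\delta})$ expected time. Then Known-Range $(\max,\{+,\mathrm{set},\max\})$ takes $\tilde O(n^{2-\delta/3})$ expected time.

*Proof.* Replace an assignment by the addition of a sufficiently negative constant, followed by a $\max$ update. Precede every other operation by an addition of $0$ on the same range, so that the ranges remain known. Compositions of updates now have the form $v\mapsto\max(v+a,b)$. They are nondecreasing, so they commute with taking maxima.

For each stack, keep a lazy segment tree whose leaves hold the maxima of its cells. Whole updates and whole queries are range operations on these trees, and cost $\tilde O(n^2/H)$ time in total. Each leaf also accumulates the composition of the whole updates since its last partial operation.

At a partial operation, push all tags to the leaf. Send the accumulated function to the local instance as two updates on the entire cell, and then send the partial operation. Finally, query the entire cell to refresh the leaf and its ancestors. The ranges of all these local operations are known in advance. ∎

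**Lemma 3.2.** Let $0<\delta\le1$. Suppose Offline Trellised $(+,\{\min,\max\})$ with $m$ operations takes $\tilde O(m^{2-\delta})$ time. Then Offline $(+,\{\min,\mathrm{set},\max\})$ takes $\tilde O(n^{2-\delta/3})$ time.

*Proof.* Write each assignment as two updates. The partial operations of a cell divide time into $O(H)$ *gaps*. For a gap, let $f$ be the composition of its whole updates. Let $\ell$ be their largest $\max$ constant and $u$ their smallest $\min$ constant, with defaults $-\infty$ and $+\infty$. If $\ell\le u$, then $f$ clamps to $[\ell,u]$. Otherwise $f$ is constant.

To compute these data, sweep through each stack, keeping the current cell's whole updates in a balanced tree ordered by time. Each update enters and leaves once per stack, so the total time is $\tilde O(n^2/H)$.

For each cell, maintain a set of *candidates* containing all its values, initially $\{0\}$. A partial update adds its constant to the set. At the start of a gap, call a candidate $c$ *exposed* if $c<\ell$ or $c>u$. No update in the gap changes an unexposed value. At the end of the gap, replace the exposed candidates by their images under $f$, of which there are at most two. There are $O(H)$ insertions, and hence $O(H)$ exposures, per cell.

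At the start of each gap, the local instance queries the cell's sum. It then counts the points having each exposed value, as follows.

- If $\ell\le u$, take the candidates $c<\ell$ in increasing order. For each, apply $\max_c$, query, apply $\max_{c+1}$, and query again. The difference is the number of points whose value was at most $c$. Treat the candidates $c>u$ symmetrically, in decreasing order.
- If $\ell>u$, treat all candidates by the first procedure.

Then apply $f$, which erases the effect of these probes in both cases. The local instance has $O(H)$ operations. Its answers give the counts and answer all partial queries.

It remains to answer whole queries. For each stack, use Lemma 2.1(a) with one entry per exposure, ordered by cell. At the start of its gap, an entry is reset to the exposed value, weighted by its count. At the end, its weight is reset to zero. Whole updates are range clamps on this array. The unexposed points of a cell have a fixed, known sum during the gap, which we keep in a second array without clamps.

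A whole query is a range sum in both arrays. Each stack has $O(n)$ entries and operations, so the total time is $\tilde O(n^2/H)$. ∎

## 4 Random access to thin products

Alman and Vassilevska Williams [1] preprocess a thin matrix product in less time than it takes to write the product down, and then return any entry quickly. We need the saving to be an arbitrarily large power of the inner dimension. The following proof runs their method, which rests on an identity of Schönhage [11], on much thinner matrices.

**Lemma 4.1.** For all constants $C\ge1$ and $\delta>0$ there is a constant $c\ge C+2$ with the following property. If $\Delta\ge2$ and $N_1,N_2\ge\Delta^c$, then matrices $X\in\mathbb Z^{N_1\times\Delta}$ and $Y\in\mathbb Z^{\Delta\times N_2}$ can be preprocessed in $O(N_1N_2/\Delta^C)$ time so that any entry of $XY$ can be returned in $O(\Delta^\delta)$ time.

Since $c\ge C+2$, this bound also covers writing down $X$ and $Y$ at $O(\Delta)$ time per entry.

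*Proof.* Take two copies of $\mathbb Z^7$. They have *outer* coordinates $x_i$ and $y_j$ for $i,j\in[3]$, and *inner* coordinates $u_{ij}$ and $v_{ij}$ for $i,j\in[2]$. Put
$$u_{i3}=0,\qquad u_{3j}=-u_{1j}-u_{2j},\qquad v_{3j}=0,\qquad v_{i3}=-v_{i1}-v_{i2}.$$
Define ten pairs of linear forms, indexed by $\Sigma=\{0\}\cup[3]^2$:
$$\alpha_{ij}=x_i+u_{ij},\quad \beta_{ij}=y_j+v_{ij},\qquad \alpha_0=-(x_1+x_2+x_3),\quad \beta_0=y_1+y_2+y_3 .$$
Since $\sum_iu_{ij}=\sum_jv_{ij}=0$, we have
$$\sum_{\sigma\in\Sigma}\alpha_\sigma\beta_\sigma=\sum_{i,j\in[2]}u_{ij}v_{ij}.\tag{1}$$

Pad so that $\Delta=4^t$. Let $d=\lceil\eta t\rceil$ and $L=\lambda t$, for constants $\eta,\lambda$ chosen below. A *tile* consists of a $3^{L-t}\times4^t$ matrix $X^S$ and a $4^t\times3^{L-t}$ matrix $Y^S$ for each $t$-subset $S\subseteq[L]$.

Pack the matrices $X^S$ into one vector $\mathbf x\in(\mathbb Z^7)^{\otimes L}$. The entry $X^S[i,w]$ goes to the coordinate with inner symbols $w$ on $S$ and outer symbols $i$ elsewhere. All other coordinates are zero. Pack the matrices $Y^S$ into $\mathbf y$ in the same way.

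For a word $\sigma\in\Sigma^L$, let $\alpha_\sigma=\bigotimes_l\alpha_{\sigma_l}$ and $\beta_\sigma=\bigotimes_l\beta_{\sigma_l}$, and put $\pi(\sigma)=\alpha_\sigma(\mathbf x)\beta_\sigma(\mathbf y)$. Extend $\pi$ to words containing a wildcard $*$ by summing over all substitutions.

Consider the word with $*$ on $S$ and $(i_l,j_l)$ at each position $l\notin S$. By (1), it pairs only coordinates having equal inner symbols on $S$. Every nonzero coordinate has exactly $t$ inner symbols, so all remaining symbols are outer. The value of $\pi$ on this word is therefore $(X^SY^S)[i,j]$.

*Queries.* Substitute for the wildcards from left to right, stopping as soon as $d$ nonzero symbols have been substituted. This writes the entry as a sum of $\pi$ over at most $\sum_{e\le d}\binom te9^e$ words. For small enough $\eta$, this number is $O(\Delta^{\delta/2})$.

Each resulting word either has no wildcard, or has exactly $t-d$ symbols in $\{0,*\}$. For the first kind, multiply stored values of $\alpha_\sigma(\mathbf x)$ and $\beta_\sigma(\mathbf y)$. For the second kind, look up a stored value of $\pi$. Each word takes $O(L)$ time.

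*Preprocessing.* There are at most $\binom L{t-d}2^t9^{L-t+d}$ words of the second kind. Each is evaluated from the stored linear forms in $O(L\,10^t)$ time. The tile supplies $\binom Lt9^{L-t}$ entries, so the cost per entry is
$$O\!\left(L\,20^t\Big(\frac{9t}{L-t}\Big)^{d}\right)=O\!\left(L\,20^t\Big(\frac9{\lambda-1}\Big)^{\eta t}\right).$$
For large enough $\lambda$, this is $O(\Delta^{-C})$.

Finally, divide the rows of $X$ into bands of $\binom Lt3^{L-t}$ rows, each supplying a family $(X^S)$. Divide the columns of $Y$ into bands of $3^{L-t}$ columns, each supplying a family in which all $Y^S$ are equal. Every pair of bands is a tile, and the tiles cover $XY$. The linear forms depend on one band only, so computing all of them takes $(N_1+N_2)\Delta^{O(1)}$ time. This is within the bound for large enough $c$. ∎

We now pass from two factors to three.

**Lemma 4.2.** For every $\delta\in(0,1]$ there is a constant $c$ with the following property. Let $x,y,z$ range over sets of sizes $N_1,N_2,N_3\ge\Delta^c$, where $\Delta\ge2$. Let $P(x,y)$, $Q(x,z)$ and $R(y,z)$ be vectors in $\mathbb Z^\Delta$. After $O(N_1N_2N_3/\Delta)$ preprocessing time, any value
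$$\sum_{w\in[\Delta]}P(x,y)_w\,Q(x,z)_w\,R(y,z)_w$$
can be returned in $O(\Delta^\delta)$ time.

*Proof.* Let $N=N_1N_2N_3$, $L=\lceil\lambda\log_2\Delta\rceil$ and $d=\lceil\eta L\rceil$. We choose constants $\lambda\ge16$, $\eta\le1/8$, $r$ and $c$, in that order. After padding, write $y=(y_0,y')$ and $z=(z_0,z')$ with $y',z'\in[r]^L$. The final choice of $c$ makes the ranges of $x$, $y_0$ and $z_0$ large enough for every use of Lemma 4.1 below.

For $S\subseteq[L]$, let $(y^S,z^S)$ be the pair obtained by exchanging the digits of $y'$ and $z'$ at the positions in $S$. Let $G(x,y,z)$ be the entrywise product of $Q(x,z)$ and $R(y,z)$. We want the inner product $\langle P(x,y),G(x,y,z)\rangle$.

Let $\sigma_l$ be the operator on $G$ that exchanges the $l$th digits. Expand $1=\prod_l\big((1+\sigma_l)-\sigma_l\big)$ from left to right, stopping once $-\sigma_l$ has been chosen $d$ times. This gives
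$$G=\sum_{|S|\le d}(-1)^{|S|}G_S,\qquad G_S(x,y,z)=\sum_{F\subseteq \bar S}G(x,y^{S\cup F},z^{S\cup F}).$$
Here $\bar S=[L]\setminus S$ if $|S|<d$, and $\bar S=[\max S]\setminus S$ if $|S|=d$.

Choose $\eta$ so that there are $O(\Delta^{\delta/3})$ sets $S$. For each $S$, it now suffices to provide $\langle P,G_S\rangle$ with preprocessing time $O(N/\Delta^2)$ and query time $O(\Delta^{\delta/3})$.

*Case 1: $|S|<d$.* The vector $G_S$ is unchanged when digits outside $S$ are exchanged. Call $(y',z')$ *sorted* if $y'_l\le z'_l$ for all $l\notin S$. For $r\ge4\lambda$, the number of sorted pairs is at most
$$r^{2L}\,2^{|S|-L}(1+1/r)^L\le\Delta\, r^{2L}\,2^{|S|-L}.$$

We first compute $G_S$ at all sorted pairs. Fix $w$, $z_0$ and a sorted pair. The values $G_S(x,y,z)_w$ form a matrix product with rows $x$, columns $y_0$ and inner index $F$. Its inner dimension is at most $2^L$, so Lemma 4.1 computes each entry in $O(2^{L/2})$ time. Since $d\le L/4$ and $\lambda\ge16$, the total time is $O(N\Delta^22^{d-L/2})=O(N/\Delta^2)$.

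Next, fix $x$, $y_0$ and a sorted pair. The values
$$\langle P(x,y^F),\,G_S(x,y,z)\rangle$$
form a matrix product with rows $F\subseteq[L]\setminus S$, columns $z_0$ and inner dimension $\Delta$. Every pair arises from a sorted pair by some exchange $F$, so these products contain all the required values.

Each product has at least $2^{L/2}$ rows. Choose $\lambda$ so that Lemma 4.1 applies with saving $\Delta^3$ and query time $O(\Delta^{\delta/3})$. The products have at most $N\Delta$ entries in total, so preprocessing takes $O(N/\Delta^2)$ time.

*Case 2: $|S|=d$.* The index $z^{S\cup F}$ does not depend on the digits of $z'$ in $S$. Fix $y$, $z_0$ and the digits of $z'$ outside $S$. Then
$$\langle P,G_S\rangle=\sum_{F,w}\Big(P(x,y)_w\,Q(x,z^{S\cup F})_w\Big)\cdot R(y^{S\cup F},z^{S\cup F})_w$$
is a matrix product with rows $x$ and columns $z'|_S\in[r]^d$. Its inner dimension is at most $2^L\Delta\le4^L$.

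Apply Lemma 4.1 with inner dimension $4^L$, $C=2$ and query exponent $\delta/(6\lambda)$. There are $r^d\ge r^{\eta L}$ columns, which suffices for large enough $r$. These products have $N$ entries in total, so both bounds hold. ∎

## 5 Truly subquadratic $+$, set and max updates with max queries

We first solve an abstract maximisation problem. We then use it to rebuild an overlay grid between batches of operations.

### 5.1 Maximising over weighted items

The next proof combines random sampling in the style of Clarkson and Shor [4], the reduction from inequalities to equalities of [12], and hashing modulo a prime.

**Lemma 5.1.** There is a constant $c\ge6$ with the following property. Let $D\ge2$ and $K,M\ge D^c$. Suppose we are given vectors $a(X,\kappa),b(Y,\kappa)\in\mathbb Z^D$ for $X,Y\in[K]$ and $\kappa\in[M]$, and a set $E$ of *items* $(X,Y,\kappa,W)$ with $W\in\mathbb Z$. Then the values
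$$V(X,Y,I,J)=\max_{(X,Y,\kappa,W)\in E}\big(W+a(X,\kappa)_I+b(Y,\kappa)_J\big),$$
for all $X,Y\in[K]$ and $I,J\in[D]$, can be computed in expected time
$$\tilde O\big(|E|\sqrt D+K^2M/D^6+K^2D^6\big).$$

*Proof.* To *evaluate* an item is to try it for all $(I,J)$, which takes $O(D^2)$ time. Sample each item with probability $D^{-2}$, and evaluate the sample. Let $V_0$ hold the resulting maxima, with a very negative number where nothing was sampled.

An item is *improving* if it exceeds $V_0$ for some $(I,J)$. Fix $(X,Y,I,J)$ and list the items by decreasing value. In expectation, fewer than $D^2$ of them precede the first sampled item. Hence there are at most $K^2D^4$ improving items in expectation.

For an item, a pair $(I,J)$ and an integer $\ell\ge0$, let
$$e_\ell=\Big\lfloor\frac W{2^\ell}\Big\rfloor+\Big\lfloor\frac{a(X,\kappa)_I}{2^\ell}\Big\rfloor+\Big\lfloor\frac{b(Y,\kappa)_J}{2^\ell}\Big\rfloor+\Big\lfloor\frac{-V_0(X,Y,I,J)}{2^\ell}\Big\rfloor .$$
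We have $2^\ell e_\ell\le e_0$ and $e_\ell\le2e_{\ell+1}+4$. Also, $e_\ell\le0$ for all $\ell$ beyond some bound that is $O(\log n)$. Thus $e_0>0$ exactly when $e_\ell\in[4]$ for some $\ell$ up to this bound.

Choose a random prime $p\in[D^4,2D^4]$. *Flag* an item if $e_\ell\equiv g\pmod p$ for some $I,J,\ell$ and $g\in[4]$. Every improving item is flagged. For any other item, the $\tilde O(D^2)$ integers $e_\ell-g$ are nonzero and have $O(\log n)$ prime factors each. Such an item is flagged with probability $\tilde O(D^{-2})$. Evaluating all flagged items therefore gives $V$ in expected time $\tilde O(|E|+K^2D^6)$.

It remains to find the flagged items. Fix $\ell$, and let a tilde denote division by $2^\ell$, rounded down. Write $V_1=-V_0$. For $\rho\in\mathbb Z_p$, consider
$$\sum_{I,J\in[D]}\ \sum_{\alpha,\beta\in\mathbb Z_p}\big[\tilde a(X,\kappa)_I\equiv\alpha\big]\,\big[\rho+\tilde b(Y,\kappa)_J\equiv\beta\big]\,\big[\alpha+\beta+\tilde V_1(X,Y,I,J)\equiv0\big].$$
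At $\rho=\tilde W-g$, this counts the pairs $(I,J)$ with $e_\ell\equiv g$.

The sum has the form of Lemma 4.2, with outer indices $(\kappa,\rho)$, $X$ and $Y$, and inner dimension $\Delta=D^2p^2=O(D^{10})$. Apply that lemma with $\delta=1/20$, taking $c$ large enough. Preprocessing costs $O(K^2Mp/\Delta)=O(K^2M/D^6)$. Each item then needs $O(\log n)$ queries of $O(\sqrt D)$ time each. ∎

### 5.2 Computing the maxima of an overlay grid

Let $K=\lceil m^{1/4}\rceil$ and $D=\lfloor K^{1/c}\rfloor$, with $c$ from Lemma 5.1. We may assume $m$ is large enough that $D\ge2$.

A *term* with interval $I_0$, time $t_0\in[m]$ and weight $w$ is the function
$$(x,t)\mapsto w\,[x\in I_0]\,[t\le t_0].$$

**Lemma 5.2.** Let $A(x,t)$ and $B(y,t)$ be sums of terms, with $O(1)$ terms at each time. Let each axis be partitioned into at most $KD$ intervals, called *pieces*. Then the values
$$V(I,J)=\max_{x\in I,\ y\in J,\ t\in[m]}\big(A(x,t)+B(y,t)\big),$$
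for all pieces $I$ and $J$, can be computed in $\tilde O(mK\sqrt D)$ expected time.

*Proof.* Group the pieces of each axis into at most $K$ *blocks* of at most $D$ consecutive pieces. Divide $[m]$ into $\lceil m/K\rceil$ *chunks* of at most $K$ consecutive times.

For $x$ in a block $X$, write $A(x,t)=\bar A(X,t)+A^\circ(x,t)$. Here $\bar A$ sums the terms containing $X$, and $A^\circ$ sums those cutting $X$. For a piece $I\subseteq X$, let $a(I,t)=\max_{x\in I}A^\circ(x,t)$. Define $\bar B$ and $b$ likewise. For $I\subseteq X$ and $J\subseteq Y$,
$$V(I,J)=\max_t\big(\bar A(X,t)+\bar B(Y,t)+a(I,t)+b(J,t)\big).\tag{2}$$

Let $k(X,T)$ be the number of terms that cut $X$ and have their time in the chunk $T$. A term cuts at most two blocks, so $\sum_Xk(X,T)=O(K)$. These terms divide $T$ into at most $k(X,T)+1$ intervals, the *epochs* of $X$. On each epoch, $a(I,\cdot)$ is constant for every $I\subseteq X$.

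Insert the terms cutting $X$ into a segment tree in decreasing order of time, and query every piece at every epoch. Over all blocks, this computes $a$ and $b$ in $\tilde O(mD)$ time.

Call $X$ *heavy* in $T$ if $k(X,T)>D^2$, and *light* otherwise. There are $O(m/D^2)$ heavy pairs $(X,T)$.

*Sweeping a chunk.* Given a vector $u\in\mathbb Z^T$, we can visit the blocks $Y$ in order while maintaining $t\mapsto u(t)+\bar B(Y,t)$ in a segment tree over $T$. Each of the $O(K)$ terms with time in $T$ is added and removed at most once. Earlier terms contribute nothing. Later terms contribute a constant on $T$, and these constants can be tabulated for all $(Y,T)$ in $\tilde O(m)$ time.

A sweep thus costs $\tilde O(K)$ time, plus $\tilde O(1)$ per range maximum query. The analogous table gives $\bar A(X,\cdot)$ on $T$ in $\tilde O(K)$ time.

*Heavy blocks.* Suppose $X$ is heavy in $T$. For each piece $I\subseteq X$, sweep with $u=\bar A(X,\cdot)+a(I,\cdot)$. At each block $Y$, query each of its epochs, and combine the result with $b(J,\cdot)$ for every $J\subseteq Y$. This finds the contribution of $T$ to (2) for all $J$, in $\tilde O(KD)$ time per piece.

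The total is $\tilde O((m/D^2)\cdot D\cdot KD)=\tilde O(mK)$. Heavy blocks $Y$ are treated symmetrically.

*Light blocks.* Use the indices $\kappa=(T,i,j)$ with $i,j\in[D^2+1]$, so $M=\Theta(mD^4/K)$. Let $a(X,\kappa)$ list the values $a(I,\cdot)$ on the $i$th epoch of $X$ in $T$. Let $b(Y,\kappa)$ list the values $b(J,\cdot)$ on the $j$th epoch of $Y$ in $T$. Fill undefined entries with zeros.

Suppose $X$ and $Y$ are both light in $T$. Whenever their $i$th and $j$th epochs intersect, create an item $(X,Y,\kappa,W)$. Its weight $W$ is the maximum of $\bar A(X,t)+\bar B(Y,t)$ on the intersection.

The pair $(X,Y)$ creates at most $k(X,T)+k(Y,T)+1$ items in $T$. Hence there are $O(K^2)$ items per chunk and $O(mK)$ in all. One sweep for each $(X,T)$ computes their weights, in $\tilde O(mK)$ total time. By (2), Lemma 5.1 now finds all remaining contributions in $\tilde O(mK\sqrt D)$ expected time. ∎

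### 5.3 Batching

*Proof of Theorem 1.3.* By Lemma 3.1, it suffices to solve a Known-Range Trellised $(\max,\{+,\max\})$ instance with $m$ operations. Regard the initial state as the result of a first row update $\max_0$, applied to a grid filled with $-\infty$.

Divide the operations into batches of $k=\lfloor(KD-1)/2\rfloor$. The known ranges of a batch divide each axis into at most $KD$ pieces. At the start of the batch, we compute the current maximum of every product of two pieces.

To do so, treat queries and unrevealed operations as additions of $0$. The current value at $(x,y)$ is the maximum, over the $\max$ updates $t$ covering $(x,y)$, of their constant $c_t$ plus all later additions covering $(x,y)$. Let $Z$ be a sufficiently large polynomially bounded integer.

- Let $A(x,t)$ be the sum of the row additions after time $t$ that cover $x$, plus a correction. The correction is $c_t$ if operation $t$ is a row $\max$ update covering $x$. It is $0$ if operation $t$ is a column $\max$ update, and $-Z$ otherwise.
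- Let $B(y,t)$ be the sum of the column additions after time $t$ that cover $y$, plus a correction. If operation $t$ is a column $\max$ update, the correction is $c_t$ when it covers $y$ and $-Z$ when it does not. Otherwise the correction is $0$.

The value at $(x,y)$ is then $\max_t(A(x,t)+B(y,t))$. An addition is one term, and a function supported on one interval at one time is a difference of two terms. So Lemma 5.2 computes the table of maxima.

Every operation in the batch acts on whole products of pieces, and updates are nondecreasing functions. We can therefore perform the operations online, directly on the table, in $O(k^2)$ time each.

The total expected time is
$$\tilde O\Big(\frac mk\cdot mK\sqrt D+mk^2\Big)=\tilde O\big(m^2/\sqrt D\big)=\tilde O\big(m^{2-1/(8c)}\big).$$
Lemma 3.1 gives the theorem for every $\epsilon<1/(24c)$. ∎

## 6 Truly subquadratic min, set and max updates with $+$ queries

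By Lemma 3.2, it suffices to solve Offline Trellised $(+,\{\min,\max\})$ in $\tilde O(m^{2-1/50})$ time. We answer only column queries. Row queries are answered by a second run with the axes exchanged.

### 6.1 Thresholds and two-phase instances

Let $Z$ exceed every constant in absolute value. A *threshold* is an integer $\theta\in(-Z,Z]$, so that $v=-Z+\sum_\theta[v\ge\theta]$.

The update $\max_c$ *decides* the thresholds $\theta\le c$, setting the bit $[v\ge\theta]$ to $1$. The update $\min_c$ decides the thresholds $\theta>c$, setting that bit to $0$. All other bits are unchanged. Hence, if $f$ is the composition of a sequence of updates and $\alpha\le\beta$, then
$$\theta\in(f(\alpha),f(\beta)]\iff\theta\in(\alpha,\beta]\text{ and no update in the sequence decides }\theta.\tag{3}$$

A *two-phase instance* has $O(m)$ *early* strip updates, followed by $O(m)$ *late* strip updates mixed with column queries. Let $\mathcal S$ be the set of triples $(x,y,\theta)$ for which the last early update covering $(x,y)$ and deciding $\theta$ exists and is a $\max$ update. A triple *survives* until a late update covers $(x,y)$ and decides $\theta$. A query $J$ asks for the number of surviving triples of $\mathcal S$ with $y\in J$.

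Divide each axis at all endpoints, counted with multiplicity, into $O(m)$ *atoms*. Atoms may have length zero, and are weighted by their lengths. Thus any $\gamma$ consecutive atoms are cut by fewer than $\gamma$ operations.

A *segment* is an atom together with an interval $(\alpha,\beta]$ of thresholds. Given a list of row segments and a list of column segments, their *product* is the set of triples $(x,y,\theta)$ such that $(x,\theta)$ lies in the first list and $(y,\theta)$ lies in the second.

Represent a segment on an atom of length $w$ by two entries: value $\beta$ with weight $w$, and value $\alpha$ with weight $-w$. Order the entries of each list by atom. Apply late row updates to one array and late column updates to the other, as range clamps. By (3), the number of surviving triples in the product is
$$\sum_\theta\Big(\sum_iw_i[\theta\le v_i]\Big)\Big(\sum_jw'_j[\theta\le v'_j]\Big)=\sum_{i,j}w_iw'_j\min(v_i,v'_j).$$
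The equality uses the fact that the weights in each list sum to zero. So Lemma 2.1(b) can maintain a product. An update covering all atoms of one list may equally be applied to the entire other list, since the same triples survive.

### 6.2 Decomposing into products

For a parameter $\gamma\le m^{1/4}$, group the row atoms into blocks of $\gamma$ and the column atoms into blocks of $\Gamma=\gamma^2$. A query is *aligned* if it is a union of consecutive column blocks.

**Lemma 6.1.** In a two-phase instance, $O(m)$ aligned queries and $Q=O(m^{3/2})$ queries about single column atoms can be answered in total time
$$\tilde O\big(m(m+Q)/\gamma+\gamma^8m^{3/2}\big).$$

*Proof.* Let $L_x(\theta)$ be the time of the last early row update covering $x$ and deciding $\theta$. Give it a plus sign for a $\max$ update and a minus sign for a $\min$ update, and let it be $0$ if there is no such update. Define $L_y(\theta)$ likewise for columns. Then
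$$(x,y,\theta)\in\mathcal S\iff L_x(\theta)+L_y(\theta)>0.$$

Let $x$ lie in the block $X$. Call $(x,\theta)$ *local* if the update defining $L_x(\theta)$ cuts $X$. Otherwise $L_x(\theta)=L_X(\theta)$, where $L_X$ is defined using only the updates that contain $X$. Use the same terms for columns.

For a fixed atom and update, the thresholds at which that update defines the label form an interval. Indeed, they are a half-line minus the half-lines decided by later updates. So each row atom has $O(\gamma)$ local segments, each with a constant label, and $O(\gamma)$ non-local segments. Backward scans find them in $O(m+\gamma^2)$ time per block. Column atoms similarly have $O(\Gamma)$ segments, found in $O(m+\Gamma^2)$ time per block.

We split $\mathcal S$ into three disjoint parts.

*Part 1: $(x,\theta)$ is not local.* Fix a row block $X$. The condition $L_X(\theta)+L_y(\theta)>0$ holds exactly when $\theta\le v(X,y)$. Here $v(X,y)$ is the result of applying to $-Z$, in order, the early updates that contain $X$ or are column updates covering $y$. One lazy segment tree computes $v(X,y)$ for all $y$ in $\tilde O(m)$ time.

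The contribution of $X$ is therefore a product of $O(\gamma^2)$ row segments and $O(m)$ column segments. In Lemma 2.1(b), let the row segments form the first array. It receives only the fewer than $\gamma$ late updates that cut $X$. Updates containing $X$ are applied to the second array.

Take the column blocks as groups, so $b=O(m/\gamma^2)$. Each $X$ costs $\tilde O(m+Q)$ time, for a total of $\tilde O(m(m+Q)/\gamma)$.

*Part 2: $(x,\theta)$ is local and $(y,\theta)$ is not.* Fix a column block $Y$, and define $v(x,Y)$ symmetrically. The contribution of $Y$ is the product of its $O(\Gamma^2)$ non-local segments with the $O(m\gamma)$ local row segments, truncated to $\theta\le v(x,Y)$.

Now let the column segments form the first array, receiving only the late updates that cut $Y$. Updates containing $Y$ go to the second array, and $b=1$. An aligned query contains $Y$ or misses it. A single-atom query concerns just one block $Y$, and $O(\Gamma)$ entries there. The total time is
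$$\tilde O\big((m/\Gamma)\cdot m\gamma+Q\Gamma\big)=\tilde O\big(m^2/\gamma+Q\gamma^2\big).$$

*Part 3: both are local.* We separate near and far ranks, as in Matoušek's dominance algorithm [9]. There are $O(m\Gamma)$ local segments. Give a row segment the key $L_x$, and a column segment the key $-L_y$. A row segment and a column segment contribute exactly when the row key is larger, and their keys are never equal. Sort all segments by key and divide them into $g=\gamma^6$ runs of nearly equal size.

Pairs from different runs form $g$ products: the row segments of one run, with the column segments of all earlier runs. Maintain each product by Lemma 2.1(b), with groups of $\lceil\sqrt m\rceil$ column atoms. An aligned query splits into consecutive groups and $O(\sqrt m)$ single atoms, each with $O(\Gamma)$ entries. These products take $\tilde O(g\Gamma(m^{3/2}+Q))=\tilde O(\gamma^8m^{3/2})$ time.

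There are $O((m\Gamma)^2/g)=O(m^2/\gamma^2)$ pairs within a common run. List the contributing ones explicitly. Each consists of a row atom, a column atom and an interval of thresholds. Represent it by two entries as before, weighted by the product of the two atom lengths.

For each row block $X$, store its entries in order of column atom, using Lemma 2.1(a). Late column updates, and late updates containing $X$, are range clamps. For each of the fewer than $\gamma$ late updates cutting $X$, read and reset all affected entries. By (3), a query is a weighted range sum. The total time is $\tilde O(\gamma\cdot m^2/\gamma^2+m(m+Q)/\gamma)$. ∎

*Proof of Theorem 1.4.* First consider a two-phase instance with arbitrary column queries. We apply Lemma 6.1 twice, at different scales.

Take $\gamma=\lceil m^{1/50}\rceil$. Split each query into an aligned query and $O(m^{2/50})$ single atoms, and answer only the aligned queries. Then take $\gamma=\lceil m^{3/50}\rceil$, and answer the $Q=O(m^{1+2/50})$ single-atom queries. Both applications take $\tilde O(m^{2-1/50})$ time.

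Now consider a Trellised instance. Begin with $\max_0$ and $\min_0$ on the entire grid, so that every triple has been decided before any query. Build a balanced binary tree over time. At each node, solve the two-phase instance whose early updates are those of the left child, and whose late operations are those of the right child.

Fix a query and a triple $(x,y,\theta)$ in its range. Exactly one node has the query in its right child and the last preceding update that decides the triple in its left child. That node counts the triple if and only if its current bit is $1$, and no other node counts it. So the answer is the sum of the counts, minus $Z$ times the area of the query.

Summing over the tree gives $\tilde O(m^{2-1/50})$ time. Lemma 3.2 completes the proof. ∎

## 7 Open Problems

Theorem 1.3 needs the ranges in advance because it computes the overlay grid of a batch before the batch begins. Theorem 1.4 also looks ahead at the constants.

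**Open Problem 7.1.** Does Theorem 1.2 hold for fully online instances? Only the seven problems highlighted in Table 1 are in question.

The obstructed problems are at least as hard as Orthogonal Vectors, but we know of no reduction in the other direction.

**Open Problem 7.2.** Would a truly subquadratic algorithm for Orthogonal Vectors give one for Offline 2D Grid Range $(\max,\{+,\min\})$?

Finally, our exponents are close to $2$, and it would be interesting to lower them substantially.
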